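\documentclass[a4paper,leqno,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cstar}{\ensuremath{\mathrm{C}^*}}
\newcommand{\Cred}{\mathrm{C}^*_{\mathrm{red}}}
\newcommand{\lone}{\ensuremath{\ell^1}}
\newcommand{\cont}{\mathrm{C}}
\newcommand{\conto}{\mathrm{C}_0}
\newcommand{\redtimes}{\rtimes_{\mathrm{red}}}
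\newcommand{\rM}{\mathrm{M}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vphi}{\varphi}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\begin{center}
  \textbf{\Large Ideals in reduced crossed products\\[0.2em] and virtually abelian subgroups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\renewcommand{\thefootnote}{}
\footnotetext{\textit{MSC 2020 classification: 46L05, 46L55, 43A20, 20F16}}
\footnotetext{\textit{Keywords: ideal intersection property, \Cstar-uniqueness, traces, solvable groups, linear groups}}}

\vspace{1em}
\noindent
\textbf{Abstract}.
We give a short, elementary proof of the theorem of Austad and Raum on the \lone-ideal intersection property for reduced crossed products. It works directly with states and uses neither groupoids nor cocycles. Since it does not need solvable subgroups to be polycyclic, it also applies to all actions of solvable groups and of linear groups.

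\section{Introduction}

A common way to study the ideals of a \Cstar-algebra is to find a more concrete subalgebra that meets all the non-zero ones. For a discrete group $\Gamma$ acting on a locally compact Hausdorff space $X$, a natural candidate inside $\conto(X) \redtimes \Gamma$ is the algebra $\conto(X) \rtimes_{\lone} \Gamma$ of absolutely convergent Fourier series. Following Austad and Raum \cite{AR}, the action is said to have the \emph{\lone-ideal intersection property} if each non-zero closed ideal contains a non-zero series of this kind.

When $X$ is a point and $\Gamma$ is amenable, this says that $\Gamma$ is \emph{\Cstar-unique}, meaning that $\lone(\Gamma)$ carries only one \Cstar-norm. Groups of polynomial growth are \Cstar-unique \cite{BLSV}, and Leung and Ng asked whether all discrete amenable groups are \cite{LN}. A groupoid version was studied in \cite{AO}, and permanence properties were obtained in \cite{AT}.

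The purpose of this article is to give a simple proof of the main theorem of \cite{AR}, which covers virtually polycyclic groups and many non-amenable ones.

\begin{introtheorem}[Austad--Raum; see Corollary \ref{cor:AR}]
  \label{intro:AR}
  Suppose that each finitely generated subgroup $\Lambda$ of a discrete group $\Gamma$ has the following properties.
  \begin{enumerate}
  \item[(i)] Its amenable radical is the stabiliser of a point in its Furstenberg boundary.
  \item[(ii)] Its amenable subgroups are virtually solvable.
  \item[(iii)] Its solvable subgroups are polycyclic, of uniformly bounded Hirsch length.
  \end{enumerate}
  Then the \lone-ideal intersection property holds for all actions of $\Gamma$ on locally compact Hausdorff spaces.
\end{introtheorem}

This is \cite[Theorem C]{AR}. In \cite[Theorem 6.5]{AR}, condition (i) is imposed on all subgroups of $\Lambda$, so the statement above contains both versions. The only earlier proof we know is the original one. It is an induction on the Hirsch length, which passes through cocycle twists and presents twisted group algebras as algebras of twisted groupoids. It relies on Armstrong's uniqueness theorem \cite{Arm}, on \Cstar-bundles, on the Packer--Raeburn decomposition \cite{PR} and on a simplicity theorem of Bryder and Kennedy \cite{BK}. Our proof uses none of these. It also reaches further, and answers the question about linear groups raised in \cite[Remark 6.11]{AR}.

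\begin{introtheorem}[See Corollaries \ref{cor:solvable} and \ref{cor:linear}]
  \label{intro:examples}
  The conclusion of Theorem \ref{intro:AR} holds for locally virtually solvable groups, for linear groups over any field and for subgroups of connected Lie groups. In particular, discrete solvable groups are \Cstar-unique.
\end{introtheorem}

Both theorems are instances of one criterion, which involves the following condition on a group $G$.
\begin{equation}
  \label{eq:condition}
  \tag{$*$}
  \text{Some point of some $G$-boundary has a normal, virtually solvable stabiliser.}
\end{equation}

\begin{introtheorem}[See Theorem \ref{thm:main}]
  \label{intro:main}
  Suppose that all subgroups of finitely generated subgroups of $\Gamma$ satisfy \eqref{eq:condition}, and let $\Gamma$ act on a locally compact Hausdorff space $X$. Then each non-zero closed ideal of $\conto(X) \redtimes \Gamma$ contains a non-zero product $fa$, where $f \in \conto(X)$ and $a \in \lone(L)$ for a finitely generated virtually abelian subgroup $L \leq \Gamma$.
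\end{introtheorem}

The following observation takes the place of the groupoid machinery.

\begin{introtheorem}[See Proposition \ref{prop:solvable}]
  \label{intro:traces}
  Every virtually solvable group $R$ has a locally virtually abelian normal subgroup $N$ such that the canonical trace is the only tracial state on $\Cred(R)$ vanishing on $N \setminus \{e\}$.
\end{introtheorem}

Given an ideal that contains no product $fa$ as above, we construct a state that annihilates it, sits over a generic point of $X$ and vanishes on $N \setminus \{e\}$. Averaging this state and pushing it towards a boundary point makes it vanish on all non-trivial group elements, which forces the ideal to be zero. The tools are the Hahn--Banach theorem, the Baire category theorem and the fixed point property of amenable groups.

Several ideas come from earlier work. Theorem \ref{intro:traces} is modelled on Zalesskii's theorem that ideals in the group ring of a solvable group are detected by a normal subgroup with finite conjugacy classes, see \cite[Chapter 9]{Pas}. The orthogonality argument in its proof is standard in character theory, see for instance \cite{Bek}, and related results on characters of polycyclic groups appear in \cite{LV}. Our use of boundaries follows \cite{BKKO} and especially \cite{Haa}. Lemma \ref{lem:point} is the usual device for topologically free actions \cite{AS}, and Lemma \ref{lem:abelian} is a case of \cite[Satz 2]{BLSV}, which we reprove by a variant of Dixmier's functional calculus \cite{Dix}. The reductions to finitely generated groups and to neighbourhood stabilisers also occur in \cite{AR}.

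\subsection*{Structure of the article}

Section \ref{sec:preliminaries} sets up notation and proves three standard lemmas. Section \ref{sec:traces} contains Theorem \ref{intro:traces} and its extension to groups satisfying \eqref{eq:condition}. In Section \ref{sec:main} we prove Theorem \ref{intro:main} and deduce Theorems \ref{intro:AR} and \ref{intro:examples}.

\section{Preliminaries}
\label{sec:preliminaries}

\begin{convention}
  Groups carry the discrete topology, ideals are closed and two-sided, and spaces are non-empty, locally compact and Hausdorff. Sets of states carry the weak$^*$ topology.
\end{convention}

\subsection{States on crossed products}

Let $\Gamma$ act on $X$ and put $B = \conto(X) \redtimes \Gamma$. The multiplier algebra $\rM(B)$ contains unitaries $u_g$, $g \in \Gamma$, which generate a copy of $\Cred(\Gamma)$ and satisfy $f u_g = u_g (f \circ g)$ for $f \in \conto(X)$. The subalgebra $\conto(X) \rtimes_{\lone} \Gamma \subseteq B$ consists of the sums $\sum_g f_g u_g$ with $\sum_g \|f_g\| < \infty$. The map $\sum_g f_g u_g \mapsto f_e$ extends to a faithful conditional expectation $\rE \colon B \to \conto(X)$. For $G \leq \Gamma$ there are natural inclusions $\Cred(G) \subseteq \Cred(\Gamma)$ and $\conto(X) \redtimes G \subseteq B$.

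Group elements act on states by $(g\vphi)(b) = \vphi(u_g^* b u_g)$. We write $\tau$ for the canonical trace of a reduced group \Cstar-algebra, and call a state $\vphi$ \emph{canonical on} a subgroup $G$ if $\vphi(u_g) = 0$ for all $g \in G \setminus \{e\}$.

\begin{lemma}
  \label{lem:point}
  Let $\vphi$ be a state on $\rM(B)$ whose restriction to $\conto(X)$ is evaluation at $x \in X$. Then $\vphi(f u_g) = f(x)\vphi(u_g)$ for all $f \in \conto(X)$ and $g \in \Gamma$, and $\vphi(u_g) = 0$ whenever $gx \neq x$.
\end{lemma}
\begin{proof}
  Since $\vphi(|f - f(x)1|^2) = 0$, the Cauchy--Schwarz inequality gives $\vphi(fb) = f(x)\vphi(b) = \vphi(bf)$ for all $b \in \rM(B)$. If $gx \neq x$, choose $f$ with $f(x) = 1$ and $f(gx) = 0$. Then $\vphi(u_g) = \vphi(f u_g) = \vphi(u_g (f \circ g)) = 0$.
\end{proof}

\subsection{Stabilisers and boundaries}

We write $\Gamma_x$ for the stabiliser of $x \in X$. The \emph{neighbourhood stabiliser} $\Gamma_x^\circ \leq \Gamma_x$ consists of the elements that fix some neighbourhood of $x$ pointwise.

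\begin{lemma}
  \label{lem:baire}
  If $\Gamma$ is countable, then $\Gamma_x = \Gamma_x^\circ$ for a dense set of points $x \in X$.
\end{lemma}
\begin{proof}
  The fixed point set of each $g \in \Gamma$ is closed, so its topological boundary is closed and nowhere dense. Equality holds outside these countably many sets, and Baire's theorem applies.
\end{proof}

A compact $G$-space $Y$ is a \emph{$G$-boundary} if the orbit closure of each Radon probability measure on $Y$ contains all point masses. The Furstenberg boundary $\partial_{\mathrm{F}} G$ is the universal $G$-boundary. Its point stabilisers are amenable \cite[Proposition 2.7]{BKKO}, a fact we use only in Lemma \ref{lem:noetherian}.

\subsection{Virtually abelian groups}

\begin{lemma}
  \label{lem:abelian}
  Let $L$ be a finitely generated virtually abelian group. If a unital representation $\rho$ of $\Cred(L)$ is injective on $\lone(L)$, then it is injective.
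\end{lemma}
\begin{proof}
  Suppose that $\rho$ is not injective. Then it is not isometric on $\mathbb{C}[L]$, so by the \Cstar-identity there is a positive $h \in \mathbb{C}[L]$ with $\|\rho(h)\| < \|h\| = 1$. Choose a smooth function $F$ on $\mathbb{R}$ that vanishes on $[0, \|\rho(h)\|]$ and has $F(1) = 1$. Then $F(h)$ is a non-zero element of $\ker \rho$, and it suffices to show that it lies in $\lone(L)$.

  The function $F(\cos\theta)$ is smooth, even and periodic, so it equals $\sum_{n \geq 0} c_n \cos n\theta$, where $c_n$ decays faster than any power of $n$. Hence $F(h) = \sum_n c_n T_n(h)$, where $T_n$ is the polynomial of degree $n$ with $T_n(\cos\theta) = \cos n\theta$. Let $W$ be the union of $\{e\}$ and the support of $h$. As $T_n(h)$ is supported in $W^n$, we have
  \[
    \|T_n(h)\|_{\lone} \leq |W^n|^{1/2} \, \|T_n(h)\|_{\ell^2} \leq |W^n|^{1/2} \, \|T_n(h)\| \leq |W^n|^{1/2}.
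  \]
  Since $|W^n|$ grows at most polynomially, the series converges in $\lone(L)$.
\end{proof}

\section{Recovering the canonical trace from a locally virtually abelian subgroup}
\label{sec:traces}

This section contains the core of the argument. A group is \emph{locally virtually abelian} if all its finitely generated subgroups are virtually abelian.

\begin{proposition}
  \label{prop:solvable}
  Every virtually solvable group $R$ has a locally virtually abelian normal subgroup $N$ such that $\tau$ is the only tracial state on $\Cred(R)$ that is canonical on $N$.
\end{proposition}
\begin{proof}
  The derived series of a solvable normal subgroup of finite index provides normal subgroups $\{e\} = R_0 \leq R_1 \leq \dots \leq R_n = R$ of $R$ with each $R_i/R_{i-1}$ abelian or finite. Let $\Delta_i$ be the set of elements of $R_i$ that have only finitely many $R_i$-conjugates. It is a characteristic subgroup of $R_i$, hence normal in $R$. Put
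  \[
    N_i = \Delta_0 \Delta_1 \cdots \Delta_i \leq R_i \qquad \text{and} \qquad N = N_n.
  \]

  We first show by induction that $N_i$ is locally virtually abelian, starting from $N_0 = \{e\}$. A finite subset of $N_i = N_{i-1}\Delta_i$ lies in a subgroup $LP$, where $L \leq N_{i-1}$ is finitely generated and $P \unlhd R_i$ is generated by finitely many finite conjugacy classes of $R_i$. The centraliser $C$ of $P$ in $R_i$ has finite index in $R_i$, and by induction $L$ has an abelian subgroup $A$ of finite index. So $(A \cap C)(P \cap C)$ is an abelian subgroup of finite index in $LP$.

  Now let $\vphi$ be a tracial state that is canonical on $N$. It is canonical on $R_0$. Assume that it is canonical on $R_{i-1}$, and let $g \in R_i \setminus \{e\}$. If $g \in \Delta_i$, then $\vphi(u_g) = 0$ because $\Delta_i \leq N$. Otherwise $g$ has infinitely many $R_i$-conjugates. They lie in finitely many cosets of $R_{i-1}$, since $R_i/R_{i-1}$ is abelian or finite. Thus a single coset contains distinct conjugates $g_1, g_2, \dots$ of $g$, and $\vphi(u_{g_j}^* u_{g_k}) = 0$ for $j \neq k$. For $b = u_{g_1} + \dots + u_{g_m}$ we obtain
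  \[
    m^2 |\vphi(u_g)|^2 = |\vphi(b)|^2 \leq \vphi(b^*b) = m.
  \]
  As $m$ is arbitrary, $\vphi(u_g) = 0$. So $\vphi$ is canonical on $R_i$, and by induction $\vphi = \tau$.
\end{proof}

\begin{proposition}
  \label{prop:boundary}
  Every group $G$ satisfying \eqref{eq:condition} has a locally virtually abelian subgroup $N$ with the following property. If a compact convex $G$-invariant set $K$ of states on $\Cred(G)$ contains a state that is canonical on $N$, then $\tau \in K$.
\end{proposition}
\begin{proof}
  Let $y$ be a point of a $G$-boundary $Y$ such that $R = G_y$ is normal and virtually solvable, and take $N \unlhd R$ from Proposition \ref{prop:solvable}. The states in $K$ that are canonical on $N$ form a non-empty compact convex $R$-invariant set. Since $R$ is amenable, it fixes a state $\vphi$ in this set. The restriction of $\vphi$ to $\Cred(R)$ is tracial, so $\vphi$ is canonical on $R$.

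  Extend $\vphi$ to a state $\tilde\vphi$ on $\cont(Y) \redtimes G$. As $Y$ is a boundary, there is a net $(g_j)$ in $G$ such that $g_j\tilde\vphi$ converges on $\cont(Y)$ to evaluation at $y$. Let $\psi$ be a cluster point of $(g_j \tilde\vphi)$. Because $R$ is normal, each $g_j\tilde\vphi$ is canonical on $R$, and hence so is $\psi$. For $g \notin R$ we have $\psi(u_g) = 0$ by Lemma \ref{lem:point}. Therefore $\tau = \psi|_{\Cred(G)}$ is a cluster point of the net $(g_j\vphi)$ in $K$.
\end{proof}

\section{Proof of the main results}
\label{sec:main}

\begin{definition}
  A group belongs to the class $\cV$ if all subgroups of its finitely generated subgroups satisfy \eqref{eq:condition}.
\end{definition}

\begin{theorem}
  \label{thm:main}
  Let $\Gamma \in \cV$ act on $X$. Then each non-zero ideal of $\conto(X) \redtimes \Gamma$ contains a non-zero product $fa$, where $f \in \conto(X)$ and $a \in \lone(L)$ for a finitely generated virtually abelian subgroup $L \leq \Gamma$. In particular, the action has the \lone-ideal intersection property.
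\end{theorem}
\begin{proof}
  Let $I$ be an ideal of $B = \conto(X) \redtimes \Gamma$ containing no such product. We show that $I = 0$. If $I$ meets $\conto(X) \redtimes \Lambda$ trivially for all finitely generated $\Lambda \leq \Gamma$, then $B \to B/I$ is isometric on a dense subalgebra, and $I = 0$. So we may assume that $\Gamma$ is finitely generated.

  Fix $x \in X$ with $\Gamma_x = \Gamma_x^\circ$, put $G = \Gamma_x$, and take $N \leq G$ from Proposition \ref{prop:boundary}. Let $\cS$ be the set of states on $\rM(B)$ that vanish on $I$ and restrict to evaluation at $x$ on $\conto(X)$. It is compact, convex and $G$-invariant. We claim that some state in $\cS$ is canonical on $N$.

  Choose a non-degenerate representation $\pi$ of $B$ with kernel $I$ on a Hilbert space $\cH$, and extend it to $\rM(B)$. Consider a pair $(L,V)$, where $L \leq N$ is finitely generated and $V$ is an open neighbourhood of $x$ that is fixed pointwise by $L$. Let $p$ be the projection onto the closed span of $\pi(\conto(V))\cH$. Since $\Cred(L)$ commutes with $\conto(V)$, restricting $\pi$ gives a representation $\rho$ of $\Cred(L)$ on $p\cH$. If $a \in \lone(L)$ and $\rho(a) = 0$, then $fa = af \in I$ for all $f \in \conto(V)$. As $L$ is virtually abelian, our assumption on $I$ gives $a = 0$. Thus $\rho$ is injective by Lemma \ref{lem:abelian}, and $\tau \circ \rho^{-1}$ extends to a state $\omega$ on $\mathcal{B}(p\cH)$. The state
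  \[
    \vphi_{L,V}(b) = \omega(p\pi(b)p), \qquad b \in \rM(B),
  \]
  vanishes on $I$ and is canonical on $L$. Moreover, $p$ is the strong limit of the image of an approximate unit of $\conto(V)$, so that for $f \in \conto(X)$ we have
  \[
    |\vphi_{L,V}(f) - f(x)| \leq \|(\pi(f) - f(x)1)p\| \leq \sup_{v \in V} |f(v) - f(x)|.
  \]
  The pairs $(L,V)$ are directed by enlarging $L$ and shrinking $V$. Because $N \leq \Gamma_x^\circ$, every finitely generated $L \leq N$ occurs, with arbitrarily small $V$. So any cluster point of the net $(\vphi_{L,V})$ lies in $\cS$ and is canonical on $N$. This proves the claim.

  Proposition \ref{prop:boundary}, applied to $K = \{\vphi|_{\Cred(G)} \mid \vphi \in \cS\}$, now yields $\psi \in \cS$ that is canonical on $G$. By Lemma \ref{lem:point}, $\psi(fu_g) = 0$ for all $f \in \conto(X)$ and all $g \in \Gamma \setminus \{e\}$. Hence $\psi(b) = \rE(b)(x)$ for $b \in B$. For $b \in I$ it follows that $\rE(b^*b)(x) = 0$. This holds for a dense set of points $x$ by Lemma \ref{lem:baire}, so $\rE(b^*b) = 0$ and $b = 0$.
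\end{proof}

This already proves \cite[Theorem 6.5]{AR}. Indeed, its first two hypotheses imply that for each subgroup $G$ of a finitely generated subgroup of $\Gamma$, the amenable radical of $G$ is virtually solvable and is a point stabiliser in $\partial_{\mathrm{F}} G$, so that \eqref{eq:condition} holds. In Theorem \ref{intro:AR}, condition (i) is assumed only for finitely generated subgroups. The next lemma, a variant of \cite[Theorem 1.7]{BKKO}, shows that it can be omitted altogether.

\begin{lemma}
  \label{lem:noetherian}
  A countable group $G$ whose amenable subgroups are all virtually polycyclic satisfies \eqref{eq:condition}.
\end{lemma}
\begin{proof}
  An ascending chain of amenable subgroups has an amenable, hence finitely generated, union and therefore terminates. Since stabilisers in $\partial_{\mathrm{F}} G$ are amenable, we can choose $z \in \partial_{\mathrm{F}} G$ such that $R = G_z^\circ$ is maximal among the neighbourhood stabilisers. The group $R$ is virtually polycyclic. Being finitely generated, it fixes an open neighbourhood $V$ of $z$ pointwise, and maximality gives $G_v^\circ = R$ for all $v \in V$.

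  Let $y \in \partial_{\mathrm{F}} G$. The orbit closure of $\frac{1}{2}(\delta_y + \delta_z)$ contains $\delta_z$, so there is $g \in G$ with $gy, gz \in V$. Then $G_y^\circ = g^{-1}Rg = G_z^\circ$. Thus all neighbourhood stabilisers equal $R$, which is therefore normal. By Lemma \ref{lem:baire}, it is the stabiliser of a point.
\end{proof}

\begin{corollary}
  \label{cor:AR}
  If all amenable subgroups of finitely generated subgroups of $\Gamma$ are virtually polycyclic, then all actions of $\Gamma$ have the \lone-ideal intersection property. In particular, Theorem \ref{intro:AR} holds.
\end{corollary}
\begin{proof}
  We have $\Gamma \in \cV$ by Lemma \ref{lem:noetherian}, so Theorem \ref{thm:main} applies. Conditions (ii) and (iii) of Theorem \ref{intro:AR} imply the hypothesis.
\end{proof}

We turn to the further examples of Theorem \ref{intro:examples}.

\begin{corollary}
  \label{cor:solvable}
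  Locally virtually solvable groups belong to $\cV$. Hence all their actions have the \lone-ideal intersection property, and they are \Cstar-unique.
\end{corollary}
\begin{proof}
  The one-point boundary shows that virtually solvable groups satisfy \eqref{eq:condition}. A locally virtually solvable group $\Gamma$ is amenable, so each \Cstar-completion of $\lone(\Gamma)$ is a quotient of $\Cred(\Gamma)$ by an ideal meeting $\lone(\Gamma)$ trivially. That ideal is zero by Theorem \ref{thm:main}.
\end{proof}

\begin{corollary}
  \label{cor:linear}
  Linear groups and subgroups of connected Lie groups belong to $\cV$. Hence all their actions have the \lone-ideal intersection property.
\end{corollary}
\begin{proof}
  Let $G$ be a subgroup of a finitely generated linear group, so that $G \leq \GL_n(k)$ for a finitely generated field $k$. Let $R$ be its amenable radical. Bars will denote Zariski closures over an algebraic closure of $k$.

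  We recall why $R$ is virtually solvable. A linear group without non-abelian free subgroups has a solvable normal subgroup with locally finite quotient \cite[Theorems 1 and 2]{Tit}. Let $S \unlhd R$ be such a subgroup. The image $Q$ of $R$ in the linear algebraic group $\overline{R}/\overline{S}$ is a dense torsion subgroup, contained in $\GL_m(k')$ for some $m$ and some finite extension $k'$ of $k$. Only finitely many roots of unity have degree at most $m$ over $k'$, so the characteristic polynomial takes finitely many values on $Q$. It is therefore constant on the identity component of $\overline{R}/\overline{S}$, which is thus unipotent and hence solvable. As $\overline{S}$ is solvable, $\overline{R}$ is virtually solvable.

  It follows that $G \cap \overline{R} = R$, so $G/R$ embeds in $\overline{G}/\overline{R}$ and is linear. A linear group with trivial amenable radical acts freely on its Furstenberg boundary \cite[Theorems 1.1 and 1.6]{BKKO}. So $\partial_{\mathrm{F}}(G/R)$ is a $G$-boundary with all stabilisers equal to $R$, and $G$ satisfies \eqref{eq:condition}.

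  Finally, the adjoint representation of a connected Lie group has abelian kernel, and a group satisfies \eqref{eq:condition} whenever its quotient by an abelian normal subgroup does.
\end{proof}

\begin{remark}
  Acylindrically hyperbolic groups are listed as an application in \cite[Corollary 6.6]{AR}. They include $H * \mathbb{Z}$ for every non-trivial group $H$, so in general they neither satisfy the hypotheses of Theorem \ref{intro:AR} nor belong to $\cV$. We make no claim about those outside $\cV$.
\end{remark}

\end{document}
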